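\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\fpa}[1]{\left\lVert #1 \right\rVert_{\mathbb{R}/\mathbb{Z}}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
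\newcommand{\cA}{\mathscr{A}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\dens}{\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the polynomials $p \in \ZZ[x]$ for which, given any weakly mixing set $\cA$, every large integer $N$ is a sum $n_1+n_2$ with $m,\ m+p(n_1),\ m+p(n_2) \in \cA$ for some $m$. Konieczny proved this for odd degree and conjectured it for even degree. We show that it fails precisely when $p$ has an axis of symmetry and $p(x)=p(N-x)$ is insoluble in the $2$-adic integers for some $N$. Thus it fails for $x^2$ and $x^4+x^2$, and holds for $x^4-x^2$. We also find, for every $p$, the optimal order of magnitude of $m$, the density above which the obstruction disappears, and how numerous the exceptional $N$ can be.
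\end{abstract}

\title[Weakly mixing sets and a $2$-adic obstruction]{Weakly mixing sets, polynomial equations \\ and a $2$-adic obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Whether a polynomial pattern must occur in every dense set of integers is decided by congruences. This is the content of the following result, which builds on the theorems of Szemer\'edi, Furstenberg, S\'ark\"ozy, and Bergelson and Leibman.

\begin{theorem}[Bergelson, Leibman, Lesigne \cite{BLL}]
Let $p_1,\dots,p_r \in \ZZ[x]$. Every set of integers of positive upper Banach density contains a configuration $m, m+p_1(n),\dots,m+p_r(n)$ if and only if the $p_i$ have a common root to every modulus.
\end{theorem}

Congruence obstructions are witnessed by periodic sets, so one may hope that they disappear for sets with no periodic behaviour. A natural class of such sets is that of \emph{weakly mixing} sets, due to Furstenberg: sets whose local statistics are those of a set of positive measure in a weakly mixing system. They are equidistributed to every modulus, and all normal sets are among them. Fish \cite{Fish1}, \cite{Fish2} showed that they contain many linear and polynomial patterns which density alone does not force.

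Konieczny \cite{Kon} considered, for a set $\cA \subset \NN$ and a polynomial $p \in \ZZ[x]$, the system
\begin{equation}\label{eq:system}
N = n_1+n_2, \qquad m,\ m+p(n_1),\ m+p(n_2) \in \cA,
\end{equation}
in the unknowns $n_1,n_2,m \in \NN$. Let $\cE(\cA,p)$ denote the \emph{exceptional set}, consisting of those $N \in \NN$ for which there is no solution.

\begin{theorem}[Konieczny \cite{Kon}]\label{thm:Kon}
If $\cA$ is weakly mixing and $p$ is non-constant, then $\cE(\cA,p)$ has density $0$. If $\deg p$ is odd, then $\cE(\cA,p)$ is finite.
\end{theorem}

He conjectured that the following question has a positive answer.

\begin{question}\label{quest}
Is $\cE(\cA,p)$ finite for every weakly mixing $\cA$ also when $\deg p$ is even?
\end{question}

The closest later work known to us is that of Kifer \cite{Kif} on ergodic averages with exponents $P_i(n,N)$. He proved convergence under weak mixing when the variables $n$ and $N$ separate, and in general under mixing of high order. He also showed that weak mixing is not enough for the exponent $nN$. These results do not decide Question \ref{quest}.

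We answer the question for every polynomial. Call $p$ \emph{symmetric} if $p(c-x)=p(x)$ for some $c \in \QQ$, and let $\ZZ_2$ be the ring of $2$-adic integers.

\begin{theorem}\label{thm:main}
Let $p \in \ZZ[x]$ be non-constant. The following are equivalent.
\begin{enumerate}
\item The set $\cE(\cA,p)$ is finite for every weakly mixing set $\cA$.
\item Either $p$ is not symmetric, or for every $N \in \NN$ the equation $p(x)=p(N-x)$ has a solution $x \in \ZZ_2$.
\end{enumerate}
Whether or not these hold, $\cE(\cA,p)$ contains only finitely many even numbers when $\cA$ is weakly mixing.
\end{theorem}

We call $p$ \emph{obstructed} if (2) fails. Taking $N$ odd, one sees that all quadratic polynomials, all even powers $x^d$, and $x^4+x^2$ are obstructed, so the conjecture is false. On the other hand, $x^4-x^2$ is symmetric but unobstructed: for odd $N$ we have $2-N^2 \equiv 1 \pmod 8$, and $x=(N+\sqrt{2-N^2})/2$ is a solution.

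Theorem \ref{thm:Kon} gives no bound on $m$. Our second result gives the best possible one. Write $p(x)=\lambda x^d+\lambda' x^{d-1}+\cdots$ with $\lambda \neq 0$. If $d$ is even, the only candidate for $c$ above is $c=-2\lambda'/(d\lambda)$. We let $s$ be the degree of $p(x)-p(c-x)$, with $s=0$ if $p$ is symmetric. Put
\[
\theta=\theta(p)=
\begin{cases}
d-1 & \text{if $\lambda>0$ and $d$ is odd,}\\
d-1+\frac{1}{s+1} & \text{if $\lambda>0$ and $d$ is even,}\\
d & \text{if $\lambda<0$.}
\end{cases}
\]
For instance, $\theta(x^3)=2$, $\theta(x^4+x)=7/2$ and $\theta(x^4-x^2)=4$.

\begin{theorem}\label{thm:shift}
Let $p \in \ZZ[x]$ be non-constant.
\begin{enumerate}
\item For every weakly mixing set $\cA$ there is a constant $C$ such that \eqref{eq:system} has a solution with $m \leq CN^{\theta}$ for all large even $N$, and for all large $N$ if $p$ is unobstructed.
\item For every positive function $\psi(N)=o(N^\theta)$ there is a normal set $\cA$ such that, for infinitely many even $N$, \eqref{eq:system} has no solution with $m \leq \psi(N)$.
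\end{enumerate}
\end{theorem}

For obstructed $p$, the density statement in Theorem \ref{thm:Kon} can be strengthened on short intervals, but it admits no rate of decay.

\begin{theorem}\label{thm:size}
Let $p \in \ZZ[x]$ be obstructed.
\begin{enumerate}
\item If $\cA$ is weakly mixing and $\cE(\cA,p)=\{N_1<N_2<\cdots\}$ is infinite, then $N_{i+K}-N_i \to \infty$ for some $K$. In particular, $\cE(\cA,p)$ has upper Banach density $0$.
\item For every function $\psi(X)=o(X)$ there is a weakly mixing set $\cA$ such that $\abs{\cE(\cA,p) \cap [1,X]} \geq \psi(X)$ for all large $X$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:shift}(1) follow from two more precise statements. Let $\cN(N,Y)$ be the number of solutions to \eqref{eq:system} with $m \leq Y$, and let $\dens(\cA)$ be the density of $\cA$.

\begin{theorem}\label{thm:nonsym}
Let $\cA$ be weakly mixing, and let $p \in \ZZ[x]$ be non-constant and not symmetric. If $N \to \infty$ and $Y/N^\theta \to \infty$, then $\cN(N,Y)=(\dens(\cA)^3+o(1))NY$.
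\end{theorem}

Now let $p$ be symmetric, and write $c=a/b$ in lowest terms with $b>0$. By Gauss's lemma,
\begin{equation}\label{eq:R}
p(x)-p(y-x)=(by-a)R(x,y), \qquad R \in \ZZ[x,y].
\end{equation}
Note that $2x-y$ divides $R$. For $\xi \in \ZZ_2$, let $\rho_p(\xi)$ be the supremum of $\abs{S}/2^k$ over all $k \geq 1$ and all $S \subset \ZZ/2^k\ZZ$ such that $S-S$ contains no value of $R(\cdot,\xi)$ modulo $2^k$. Then $0 \leq \rho_p(\xi) \leq 1/2$. By compactness, $\rho_p(\xi)=0$ if and only if $R(\cdot,\xi)$ has a root in $\ZZ_2$.

\begin{theorem}\label{thm:sym}
Let $p \in \ZZ[x]$ be non-constant and symmetric. Let $N_t \to \infty$ be a sequence of positive integers which converges in $\ZZ_2$ to $\xi$.
\begin{enumerate}
\item If $\cA$ is weakly mixing, $\dens(\cA)>\rho_p(\xi)$ and $Y_t/N_t^d \to \infty$, then $\cN(N_t,Y_t) \gg N_tY_t$ for all large $t$.
\item If $0<\delta<\rho_p(\xi)$, then there is a weakly mixing set $\cA$ of density $\delta$ such that $N_t \in \cE(\cA,p)$ for infinitely many $t$.
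\end{enumerate}
\end{theorem}

Hence, for obstructed $p$, the supremum of the densities of weakly mixing sets with infinite exceptional set is exactly $\sup_\xi \rho_p(\xi)$. For quadratics and for even powers this number is $1/2$.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:shift}(1) assuming \ref{thm:nonsym} and \ref{thm:sym}]
Suppose that Theorem \ref{thm:shift}(1) fails. Then there are $N_t \to \infty$ with $\cN(N_t,\lfloor tN_t^\theta\rfloor)=0$, and the $N_t$ are even if $p$ is obstructed. By Theorem \ref{thm:nonsym}, $p$ is symmetric, so $\theta=d$. For large $t$, the polynomial $R(\cdot,N_t)$ has a root $x_t \in \ZZ_2$: this is $N_t/2$ if $N_t$ is even, and comes from condition (2) of Theorem \ref{thm:main} otherwise. Along a subsequence, $(x_t,N_t)$ converges in $\ZZ_2^2$ to some $(x,\xi)$. Then $\rho_p(\xi)=0$, contradicting Theorem \ref{thm:sym}(1).

It remains to show that (1) implies (2) in Theorem \ref{thm:main}. If $p$ is symmetric and $p(x)=p(N-x)$ is insoluble in $\ZZ_2$, then $\rho_p(N)>0$. Apply Theorem \ref{thm:sym}(2) with $N_t=N+2^t$.
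\end{proof}

\begin{remark}
Theorem \ref{thm:sym} locates the threshold, but we do not decide what happens at the critical density $\dens(\cA)=\rho_p(\xi)>0$ itself.
\end{remark}

Section \ref{sec:def} collects notation and standard facts. In Section \ref{sec:PET} we use PET induction to remove the condition $m \in \cA$ from \eqref{eq:system}, which leaves a problem accessible to Fourier analysis. Theorem \ref{thm:nonsym} is proved in Section \ref{sec:nonsym}, and Theorems \ref{thm:sym}(1) and \ref{thm:size}(1) in Section \ref{sec:sym}. Section \ref{sec:ex} contains all the constructions. In Section \ref{sec:end} we describe the sets of primes which can be exceptional for $x^4, x^6,\dots$.

Several of our tools come from earlier work. PET induction is due to Bergelson \cite{Ber}, and its use with varying coefficients follows \cite{Kon}; we keep track of one distinguished polynomial, as in \cite{TZ}. The parity obstruction for $x^2$ was observed for Bohr sets in \cite[Lemma 1.1]{KonBohr}. Section \ref{sec:sym} adapts the spectral approach to S\'ark\"ozy's theorem (see \cite{KMF}). Obtaining non-recurrence from rigid Gaussian systems by deleting summably small sets goes back to \cite{BJLR} and \cite{Gri}. The use of alternating blocks appears in \cite{Gri} and \cite{Liu}.

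\section{Definitions, notation and standard facts}\label{sec:def}

We write $\NN=\{1,2,\dots\}$, $[N]=\{1,\dots,N\}$, $\TT=\RR/\ZZ$ and $e(\alpha)=e^{2\pi i\alpha}$. The average over $[N]$ is denoted by $\EE_{n \leq N}$, and the distance to the nearest integer by $\fpa{\cdot}$. Implied constants may always depend on $p$. Limits are taken along sequences indexed by $t$, and we often omit this index. The letters $d,\lambda,c,s$ keep their meaning from the introduction, and we put
\[
D_N(x)=p(x)-p(N-x).
\]
When $d$ is even, we write $c=a/b$ in lowest terms with $b>0$, and put $M=M(N)=bN-a$ and $\ell=d\lambda/b \in \ZZ$. The leading term of $D_N$ is then $\ell M x^{d-1}$, for $N \neq c$.

A \emph{system} $(\Omega,T,\mu)$ is a probability space with an invertible measure preserving map, and $Tf=f\circ T$. The \emph{spectral measure} of $f \in L^2(\mu)$ is the measure $\sigma$ on $\TT$ with $\langle T^hf,f\rangle=\int e(h\alpha)\,d\sigma(\alpha)$ for all $h \in \ZZ$. The system is \emph{weakly mixing} if $\sigma$ has no atoms whenever $\int f\,d\mu=0$. Non-zero powers and finite products of weakly mixing systems are weakly mixing.

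\begin{definition}\label{def:WM}
A set $\cA \subset \NN$ is \emph{weakly mixing} if there are a weakly mixing system and a set $A \subset \Omega$ with $\mu(A)>0$ such that for all $r \geq 1$ and $h_1,\dots,h_r \in \ZZ$,
\[
\EE_{m \leq Y} \prod_{i=1}^r 1_{\cA}(m+h_i) \xrightarrow[Y \to \infty]{} \mu\Big(\bigcap_{i=1}^r T^{-h_i}A\Big).
\]
\end{definition}

This is equivalent to the definition in \cite[Section 2]{Kon}. By the ergodic theorem, if $A$ has positive measure in a weakly mixing system, then $\{m \in \NN : T^m\omega \in A\}$ is weakly mixing, of density $\mu(A)$, for almost every $\omega$. A set is \emph{normal} if each binary word of length $k$ occurs in its indicator sequence with frequency $2^{-k}$, for every $k$. Whenever $\cA$ is a given weakly mixing set, $A$ is as in Definition \ref{def:WM} and $\delta=\dens(\cA)$.

Since $m$ will be restricted to a finite range, we need to let the system vary.

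\begin{definition}
Let $f_t$ and $f$ be measurable $[-1,1]$-valued functions on systems $(\Omega_t,T_t,\mu_t)$ and $(\Omega,T,\mu)$. We say that $f_t \to f$ \emph{in law} if
$\int \prod_{i=1}^r T_t^{h_i}f_t\,d\mu_t \to \int \prod_{i=1}^r T^{h_i}f\,d\mu$
for all $r \geq 1$ and $h_1,\dots,h_r \in \ZZ$.
\end{definition}

For example, identify $[Y]$ with $\ZZ/Y\ZZ$, equipped with the shift by $1$. As $Y \to \infty$, the restriction of $1_\cA-\delta$ to $[Y]$ tends in law to $1_A-\delta$. Convergence in law implies weak convergence of spectral measures, which gives the following.

\begin{fact}\label{fact:spec}
Suppose that $f_t \to f$ in law, where $f$ is a function of mean zero on a weakly mixing system. Let $\sigma_t$ be the spectral measure of $f_t$. If $q \in \NN$ and $\e_t \to 0$, then $\sigma_t\{\alpha : \fpa{q\alpha} \leq \e_t\} \to 0$.
\end{fact}

We use Weyl's inequality in the form below. It follows from \cite[Proposition 4.3]{GT} on taking $q$ to be a large factorial.

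\begin{fact}[Weyl]\label{fact:Weyl}
For $k \in \NN$ and $\eta>0$ there are $q,C \in \NN$ such that, for all $H \in \NN$ and $\alpha_0,\dots,\alpha_k \in \RR$, the bound $\abs{\EE_{h \leq H} e(\alpha_0+\alpha_1h+\dots+\alpha_kh^k)} \geq \eta$ implies $\fpa{q\alpha_j} \leq CH^{-j}$ for $1 \leq j \leq k$.
\end{fact}

Finally, we need the Gaussian construction; see \cite[Theorem 2.3 and Proposition 2.5]{Ack}.

\begin{fact}\label{fact:Gauss}
For every atomless probability measure $\sigma$ on $\TT$ there are a weakly mixing system and a function $Z \colon \Omega \to \mathbb{C}$ which has the standard complex Gaussian distribution and spectral measure $\sigma$.
\end{fact}

\section{PET induction}\label{sec:PET}

The uniform ergodic theorem of \cite{Kon} requires all differences of the exponents to have fixed leading terms. This fails for $p(x)-p(N-x)$ in even degree. To control a single function, however, only the differences involving its own exponent matter.

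\begin{proposition}\label{prop:PET}
Suppose that $f_t \to f$ in law, where $f$ is defined on a weakly mixing system, and let $H_t \to \infty$. Let $r \geq 1$. Let $P_0,\dots,P_r \in \ZZ[x]$ and measurable $g_1,\dots,g_r \colon \Omega_t \to [-1,1]$ depend on $t$. Assume that for each $i \in [r]$ the polynomial $P_0-P_i$ is non-constant, with leading term independent of $t$. Then
\[
\limsup_{t \to \infty} \abs{\EE_{n \leq H_t} \int T_t^{P_0(n)}f_t \prod_{i=1}^r T_t^{P_i(n)}g_i\,d\mu_t} \leq \abs{\int f\,d\mu}.
\]
\end{proposition}

\begin{proof}
Subtracting one polynomial from all the $P_i$ does not change the integral. After subtracting a $P_i$ with $\deg(P_0-P_i)$ maximal, we may assume that the family is \emph{normalised}: some $P_i$ with $i \neq 0$ is zero, and $P_0$ has maximal degree. The leading term $vx^k$ of $P_0$ is then independent of $t$.

For $j \geq 1$, let $\chi_j$ be the number of distinct leading coefficients among the $P_i$ of degree $j$. Compare two vectors $\chi=(\chi_j)$ at the largest index where they differ; this is a well-ordering. For given $r$ and $k$ there are finitely many possible $\chi$, so by splitting into subsequences we may always assume that $\chi$ is independent of $t$. The same goes for the choices of indices made below. We use induction on $\chi$, for all $r$ and $f$ at once. In the inductive step we may assume $\int f\,d\mu=0$, since the general case follows by considering $(f_t-\int f\,d\mu)/2$.

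Let $I \ni 0$ be the set of indices with $P_i$ non-constant. Put $g_0=f_t$ and $u_n=\prod_{i \in I}T_t^{P_i(n)}g_i$. The average to be estimated is at most $\norm{\EE_{n \leq H_t}u_n}_2$ in absolute value. By van der Corput's inequality, for every $K$,
\begin{equation}\label{eq:vdC}
\limsup_{t} \Big\lVert\EE_{n \leq H_t}u_n\Big\rVert_2^2 \leq \EE_{h,h' \leq K}\tau(h-h'), \quad \text{where } \tau(h)=\limsup_t \Big|\EE_{n \leq H_t}\langle u_n,u_{n+h}\rangle\Big|.
\end{equation}

Suppose first that $k=1$, and let $v_i$ be the slope of $P_i$. Then
\[
\langle u_n,u_{n+h}\rangle=\int\prod_{i \in I}T_t^{P_i(n)}\big(g_i\cdot T_t^{v_ih}g_i\big)\,d\mu_t,
\]
and $f_t\cdot T_t^{vh}f_t \to f\cdot T^{vh}f$ in law. We claim that $\tau(h) \leq \abs{\int f\cdot T^{vh}f\,d\mu}$. This is clear if $I=\{0\}$. Otherwise, subtracting some $P_j$ with $j \in I\setminus\{0\}$ from $(P_i)_{i \in I}$ gives a normalised family with smaller $\chi_1$, and the inductive hypothesis applies. By weak mixing, the right side of \eqref{eq:vdC} tends to $0$ as $K \to \infty$.

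Suppose now that $k \geq 2$. Then $\langle u_n,u_{n+h}\rangle$ is an integral of the original form, for the family of all $P_i(x)$ and $P_i(x+h)$ with $i \in I$, in which $P_0(x)$ is distinguished. We have
\[
P_0(x)-P_i(x+h)=(P_0-P_i)(x+h)-\big(P_0(x+h)-P_0(x)\big).
\]
The first term on the right is zero if $i=0$, and otherwise has leading term independent of $t$ and $h$. The second has leading term $kvhx^{k-1}$ if $h \neq 0$. So the new family satisfies the hypothesis of the proposition for all $h$ outside a finite set which is independent of $t$.

Among the $P_j$, $j \in I$, whose leading term differs from $vx^k$, choose one of least degree. If there is none, take $j=0$. Subtract $P_j(x+h)$ from the new family. The result is normalised: in the first case the distinguished polynomial has degree $k$, and in the second it has degree $k-1$ while no member has larger degree. The entries of $\chi$ with index above $\deg P_j$ are unchanged, and the entry with index $\deg P_j$ drops by one. By induction, $\tau(h)=0$ for all but finitely many $h$, and \eqref{eq:vdC} finishes the proof.
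\end{proof}

Define the two-point count
\[
\Gamma(N,Y)=\EE_{n \leq N}\EE_{m \leq Y}1_\cA(m+p(n))\,1_\cA(m+p(N-n)).
\]

\begin{corollary}\label{cor:two}
Let $\cA$ be weakly mixing. If $N \to \infty$ and $Y/N^{d-1} \to \infty$, then $\cN(N,Y)/(NY)=\delta\,\Gamma(N,Y)+o(1)$.
\end{corollary}

\begin{proof}
Choose $H \to \infty$ with $H=o(N)$ and $HN^{d-1}=o(Y)$. Replacing $n$ by $n+h$ and averaging over $h \leq H$ changes our averages by $o(1)$. For $n \in [N]$ put
\begin{equation}\label{eq:local}
\begin{aligned}
P_1(h)&=p(n+h)-p(n), & g_1(m)&=1_\cA(m+p(n)),\\
P_2(h)&=p(N-n-h)-p(N-n), & g_2(m)&=1_\cA(m+p(N-n)).
\end{aligned}
\end{equation}
Regard the restrictions of $g_1$, $g_2$ and $f=1_\cA-\delta$ to $[Y]$ as functions on $\ZZ/Y\ZZ$. Since $P_i(h) \ll HN^{d-1}=o(Y)$ for $h \leq H$, we get
\[
\frac{\cN(N,Y)}{NY}-\delta\,\Gamma(N,Y)=\EE_{n \leq N}\EE_{h \leq H}\int_{\ZZ/Y\ZZ} f\cdot T^{P_1(h)}g_1\cdot T^{P_2(h)}g_2+o(1).
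\]
The leading terms of $P_1$ and $P_2$ are $\lambda h^d$ and $(-1)^d\lambda h^d$, whatever $n$ and $N$ are. Apply Proposition \ref{prop:PET} with $P_0=0$, choosing for each $t$ the $n$ for which the inner average is largest in absolute value.
\end{proof}

\section{Non-symmetric polynomials}\label{sec:nonsym}

We evaluate $\Gamma$ by cutting the range of $n$ into short intervals. Two preparations are needed. The first is elementary, and is proved in the appendix.

\begin{lemma}\label{lem:avg}
Let $F \colon \ZZ \to \RR$ be bounded, with $\EE_{m \leq X}F(m) \to \bar F$ as $X \to \infty$. If $N \to \infty$ and $Y/N^\theta \to \infty$, then $\EE_{n \leq N}\EE_{m \leq Y}F(m+p(n)) \to \bar F$.
\end{lemma}

The second describes the Taylor coefficients of $D_N$. It also covers symmetric $p$, for use in Section \ref{sec:ex}. Observe that $p(x)-p(c-x)$ changes sign under $x \mapsto c-x$ and has no term in $x^{d-1}$. Hence, if $d$ is even and $p$ is not symmetric, then $s$ is odd and $s \leq d-3$.

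\begin{lemma}\label{lem:Taylor}
Let $d$ be even, and write $D_N(n+h)=\sum_{j=0}^{d-1}c_jh^j$, where $c_j=c_j(n,N)$.
\begin{enumerate}
\item Let $\eta>0$. If $N$ is large, $n \in [N]$ and $\abs{n-N/2} \geq \eta N$, then $\abs{c_j} \asymp_\eta N^{d-j}$.
\item We have $c_{d-1}=\ell M$, and $M \mid c_j$ for all $j>s$.
\item If $s \geq 1$, then $b^dc_s \equiv \kappa \pmod M$, where $\kappa \neq 0$ is an integer depending only on $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $c_j$ is an integer polynomial in $n$ and $N$ of total degree $d-j$. Its top homogeneous part is $\lambda\binom{d}{j}\big(n^{d-j}-(n-N)^{d-j}\big)$. For $N>0$ and real $n$, this can vanish only at $n=N/2$, which gives (1). On substituting $N=c$, the $c_j$ become the Taylor coefficients of $p(x)-p(c-x)$. These vanish for $j>s$, and for $j=s \geq 1$ we get a non-zero constant of the form $\kappa/b^d$. By Gauss's lemma, $bN-a$ divides $c_j$, respectively $b^dc_s-\kappa$, in $\ZZ[n,N]$.
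\end{proof}

Put $\gamma=0$ if $d$ is odd, and $\gamma=1/(s+1)$ if $d$ is even. Thus $\theta \geq d-1+\gamma$.

\begin{lemma}\label{lem:major}
Let $p$ be non-symmetric and $\eta>0$. Suppose that $N \to \infty$ and $H/N^\gamma \to \infty$. There is $q' \in \NN$, depending only on $p$ and $\eta$, such that $\fpa{q'\alpha}=o(1)$ uniformly over all $\alpha \in \RR$ and $n \in [N]$ with
\[
\abs{n-N/2} \geq \eta N \quad\text{and}\quad \Big|\EE_{h \leq H}e(\alpha D_N(n+h))\Big| \geq \eta.
\]
\end{lemma}

\begin{proof}
Implied constants may depend on $\eta$. If $d$ is odd, the leading term of $D_N(n+h)$ is $2\lambda h^d$, and the claim follows from Fact \ref{fact:Weyl}.

Let $d$ be even. Fact \ref{fact:Weyl} gives $\fpa{qc_j\alpha} \ll H^{-j}$ for $1 \leq j \leq d-1$. By the case $j=d-1$,
\[
q\ell\alpha=\frac{u}{M}+\beta, \qquad u \in \ZZ,\quad \abs{\beta} \ll N^{-1}H^{1-d}.
\]
For $j>s$ we have $M \mid c_j$, and hence $\fpa{c_j\beta} \ll H^{-j}$. We show by downward induction that
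\begin{equation}\label{eq:beta}
\abs{\beta} \ll N^{j-d}H^{-j} \qquad (s+1 \leq j \leq d-1).
\end{equation}
The case $j=d-1$ is known. If \eqref{eq:beta} holds for $j$, then $\abs{c_{j-1}\beta} \ll NH^{-j} \leq NH^{-s-1}=o(1)$. When $j-1>s$, it follows that $\abs{c_{j-1}\beta}=\fpa{c_{j-1}\beta} \ll H^{1-j}$. Lemma \ref{lem:Taylor}(1) now gives \eqref{eq:beta} for $j-1$.

The case $j=s+1$ gives $c_s\beta=o(1)$. By Lemma \ref{lem:Taylor}(3),
\[
b^dc_s\cdot q\ell\alpha \equiv \kappa q\ell\alpha+(b^dc_s-\kappa)\beta \pmod 1.
\]
The left side is $O(H^{-s})$ modulo $1$, so we may take $q'=\abs{\kappa q\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonsym}]
By Corollary \ref{cor:two}, we must show that $\Gamma(N,Y) \to \delta^2$. Let $F=1_\cA-\delta$. By Lemma \ref{lem:avg} applied to $1_\cA$, it is enough to show that
\[
\Gamma'=\EE_{n \leq N}\EE_{m \leq Y}F(m+p(n))\,1_\cA(m+p(N-n)) \to 0.
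\]
As $\gamma \leq 1/2$, we can choose $H$ with $H/N^\gamma \to \infty$, $H=o(N)$ and $HN^{d-1}=o(Y)$. Let $F_n(m)=F(m+p(n))$ for $m \in [Y]$, viewed as a function on $\ZZ/Y\ZZ$, and let $\sigma_n$ be its spectral measure. In the notation \eqref{eq:local},
\[
\Gamma'=\EE_{n \leq N}\EE_{h \leq H}\big\langle T^{P_1(h)-P_2(h)}F_n,\ g_2\big\rangle+o(1),
\]
and $P_1(h)-P_2(h)=D_N(n+h)-D_N(n)$. Fix $\eta>0$. The Cauchy--Schwarz inequality and Lemma \ref{lem:major} give
\begin{align*}
\abs{\Gamma'}^2 &\leq \EE_{n \leq N}\int\Big|\EE_{h \leq H}e(\alpha D_N(n+h))\Big|^2d\sigma_n(\alpha)+o(1)\\
&\leq 2\eta+\eta^2+\EE_{n \leq N}\sigma_n\{\alpha : \fpa{q'\alpha} \leq \e_t\}+o(1)
\end{align*}
for some $\e_t \to 0$. Now $\EE_{n \leq N}\sigma_n$ is the spectral measure of the function $(n,m) \mapsto F_n(m)$ on $[N]\times\ZZ/Y\ZZ$, with the shift acting on $m$. This function tends in law to $1_A-\delta$, by Lemma \ref{lem:avg} applied to products of shifts of $F$. By Fact \ref{fact:spec}, $\limsup\abs{\Gamma'}^2 \leq 2\eta+\eta^2$. Let $\eta \to 0$.
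\end{proof}

\section{Symmetric polynomials}\label{sec:sym}

In this section $p$ is symmetric, so that $D_N(n)=M\cdot R(n,N)$. The count $\Gamma$ then depends only on $T^M$, over which weak mixing gives no control that is uniform in $M$. We therefore prove a recurrence statement for arbitrary systems.

\begin{proposition}\label{prop:rec}
Let $(\Omega_t,T_t,\mu_t)$ be systems, and let $f_t \colon \Omega_t \to [0,1]$ satisfy $\int f_t\,d\mu_t \to \delta$. Suppose that $N_t \to \infty$, that $N_t \to \xi$ in $\ZZ_2$, and that
\begin{equation}\label{eq:null}
\EE_{n \leq N_t}\big\langle T_t^{R(n,N_t)}f_t,\ f_t\big\rangle \to 0.
\end{equation}
Then $\delta \leq \rho_p(\xi)$.
\end{proposition}

\begin{proof}
Write the profinite completion of $\ZZ$ as $\hZ=\ZZ_2\times\ZZ'$, where $\ZZ'$ is the product of the factors at odd primes. Its characters are $y \mapsto e(ry)$ with $r \in \QQ/\ZZ$. Let $\sigma_t$ be the spectral measure of $f_t$, and let $\fM_t(r,C)$ be the arc $\{\beta \in \TT : \fpa{\beta-r} \leq CN_t^{1-d}\}$. After passing to a subsequence, $N_t$ converges in $\hZ$ to some $\zeta=(\xi,\zeta')$, and the limits
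\[
w_C(r)=\lim_{t}\sigma_t(\fM_t(r,C)) \qquad (r \in \QQ/\ZZ,\ C \in \NN)
\]
exist. Put $w(r)=\sup_Cw_C(r)$. Arcs with distinct centres are eventually disjoint, so $\sum_rw(r) \leq 1$. Define $\Phi(y)=\sum_rw(r)e(ry)$ for $y \in \hZ$.

\emph{Step 1: a limit formula.} Let $K_{t,j} \colon \TT \to \mathbb{C}$ be continuous, let $k \colon \QQ/\ZZ \to \mathbb{C}$, and suppose that all these functions are bounded by $1$. Assume that:
\begin{enumerate}
\item[(a)] for each $j$ and $\eta>0$ there are $C$ and a finite set $Q \subset \QQ/\ZZ$ such that, for large $t$, we have $\abs{K_{t,j}} \leq \eta$ outside $\bigcup_{r \in Q}\fM_t(r,C)$;
\item[(b)] for each $r$ and $C$, we have $\lim_j\limsup_t\sup_{\beta \in \fM_t(r,C)}\abs{K_{t,j}(\beta)-k(r)}=0$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:kernel}
\lim_{j \to \infty}\limsup_{t \to \infty}\Big|\int K_{t,j}\,d\sigma_t-\sum_rw(r)k(r)\Big|=0.
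\end{equation}
Given $\eta>0$, choose a finite set $Q_0$ and $C_0$ with $\sum_{r \in Q_0}w_{C_0}(r)>\sum_rw(r)-\eta$. Let $\fM_t$ be the union of the corresponding arcs. For any fixed $Q$ and $C$, the part of $\bigcup_{r \in Q}\fM_t(r,C)$ outside $\fM_t$ has measure at most $\eta+o(1)$. By (a), for each $j$ the integral over $\TT\setminus\fM_t$ is therefore at most $2\eta+o(1)$ in absolute value. By (b), the integral over $\fM_t$ approaches $\sum_{r \in Q_0}w_{C_0}(r)k(r)$, which is within $\eta$ of $\sum_rw(r)k(r)$. This proves \eqref{eq:kernel}.

\emph{Step 2: $\Phi$ vanishes on $R(\hZ,\zeta)$.} Fix $x \in \hZ$. For $j \geq 3$, let $K_{t,j}(\beta)$ be the average of $e(\beta R(n,N_t))$ over the integers $n$ with
\[
n \equiv x \pmod{j!}, \qquad \abs{n-N_t/2} \leq N_t/j.
\]
These $n$ form a progression in $[N_t]$ of length $\gg_j N_t$. The leading term of $R(n,N_t)$ is $\ell n^{d-1}$, so Fact \ref{fact:Weyl} gives (a). Since $2n-N$ divides $R(n,N)$ as a polynomial, we have $R(n,N_t) \ll N_t^{d-1}/j$ on the progression. Also $e(rR(n,N_t))=e(rR(x,\zeta))$ there, once $j$ and $t$ are large. So (b) holds with $k(r)=e(rR(x,\zeta))$. The terms in \eqref{eq:null} are non-negative, whence $\int K_{t,j}\,d\sigma_t \to 0$ for each $j$. By \eqref{eq:kernel}, $\Phi(R(x,\zeta))=0$.

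\emph{Step 3: $\Phi$ is an average of autocorrelations.} Let $L=\lceil N_t^{d-1}/j\rceil$. For $\omega \in \Omega_t$, consider the measure on $\hZ$ which puts mass $f_t(T_t^h\omega)/L$ at each $h \in [L]$. Let $\PP_{t,j}$ be its distribution. This is a probability measure on the compact metrizable space of positive measures on $\hZ$ of mass at most $1$. Let $\PP_j$ be a limit point of $\PP_{t,j}$ as $t \to \infty$, and let $\PP$ be a limit point of $\PP_j$.

For $\PP$-almost every $\nu$, each coset of each subgroup $q\hZ$ has mass at most $1/q$. Hence $\nu$ has a density $g_\nu \colon \hZ \to [0,1]$ with respect to Haar measure. The $\PP$-mean of $\int g_\nu$ is $\delta$. For $r \in \QQ/\ZZ$ we have
\[
\int\abs{\widehat\nu(r)}^2d\PP_{t,j}(\nu)=\int\Big|\EE_{h \leq L}e(h(\beta-r))\Big|^2d\sigma_t(\beta).
\]
The integrand on the right satisfies (a) and (b) with $k=1_{\{r\}}$, so $\int\abs{\widehat\nu(r)}^2d\PP=w(r)$. By Parseval's identity,
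\begin{equation}\label{eq:auto}
\Phi(y)=\int\Big(\int_{\hZ}g_\nu(z)g_\nu(z+y)\,dz\Big)d\PP(\nu).
\end{equation}

\emph{Step 4: descent to $\ZZ/2^k\ZZ$.} The inner integral in \eqref{eq:auto} is non-negative and continuous in $y$. By Step 2, for almost every $\nu$ it vanishes on the countable set $R(\ZZ,\zeta)$, and hence on $R(\hZ,\zeta)$. Fix such a $\nu$ with $\int g_\nu \geq \delta$. The set $U=\{g_\nu>0\}$ has measure at least $\delta$.

By martingale convergence, almost every $z \in U$ is a density point, in the sense that the relative measure of $U$ in $z+j!\hZ$ tends to $1$. Given $\eta>0$, take a compact set $V$ of density points with measure greater than $\delta-\eta$. If $y \in V-V$, then $U\cap(U-y)$ has positive measure, so $y \notin R(\hZ,\zeta)$.

By Fubini's theorem, some fibre $V' \subset \ZZ_2$ of $V$ over a point of $\ZZ'$ has measure greater than $\delta-\eta$. The number $2$ is invertible in $\ZZ'$ and $R(\zeta'/2,\zeta')=0$. Therefore $R(\hZ,\zeta)$ contains $R(\ZZ_2,\xi)\times\{0\}$, and the compact sets $V'-V'$ and $R(\ZZ_2,\xi)$ are disjoint. They remain disjoint modulo some power of $2$. Taking $S$ to be the image of $V'$ modulo this power gives $\rho_p(\xi) \geq \delta-\eta$.
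\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}(1)]
If the claim fails, then by Corollary \ref{cor:two} we have $\Gamma(N_t,Y_t) \to 0$ along a subsequence. Let $T_t$ be the shift by $M(N_t)$ on $\ZZ/Y_t\ZZ$, and let $f_t$ be the restriction of $1_\cA$ to $[Y_t]$. Since $N_t^d=o(Y_t)$, the average in \eqref{eq:null} equals $\Gamma(N_t,Y_t)+o(1)$. Proposition \ref{prop:rec} gives $\dens(\cA) \leq \rho_p(\xi)$, a contradiction.
\end{proof}

We turn to the structure of the exceptional set. Exceptional numbers can cluster only if the corresponding values of $M$ have large common factors.

\begin{proposition}\label{prop:gcd}
Let $\cA$ be weakly mixing. There is $K$ such that, for every $G \in \NN$ and all $X$ large in terms of $G$, any $K$ distinct elements of $\cE(\cA,p)\cap[X,2X^{d/2}]$ include two, $N$ and $N'$, with $\gcd(M(N),M(N'))>G$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the spectral measure of $1_A-\delta$. Then
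\[
\lim_{Y \to \infty}\Gamma(N,Y)=\delta^2+\int\EE_{n \leq N}e(\alpha D_N(n))\,d\sigma(\alpha).
\]
By Corollary \ref{cor:two}, with $Y$ growing fast enough, this tends to $0$ as $N \to \infty$ in $\cE(\cA,p)$. Put $\eta=\delta^2/3$. For large exceptional $N$, the integrand has modulus at least $\eta$ on a set of measure at least $\eta$. By Fact \ref{fact:Weyl}, there are $q$ and $C$, depending only on $p$ and $\eta$, such that
\[
\sigma(B_N) \geq \eta, \qquad \text{where } B_N=\{\alpha : \fpa{qM(N)\alpha} \leq CN^{1-d}\}.
\]
If $N \in [X,2X^{d/2}]$, each $\alpha \in B_N$ lies within $O(X^{-d})$ of a fraction with denominator $qM(N)$. Distinct fractions of this kind are $\gg X^{-d}$ apart, even for different $N$. So at most $K_0$ of them arise for a given $\alpha$, where $K_0$ depends only on $p$ and $\eta$.

Fix $K>2K_0/\eta$, and suppose that $N_1,\dots,N_K$ violate the conclusion. If $\alpha$ lies in more than $K_0$ of the sets $B_{N_i}$, then two of the $N_i$ give the same fraction. Its reduced denominator divides $q\cdot G!$, and so $\fpa{q\,G!\,\alpha} \ll_G X^{-d}$. As $\sigma$ has no atoms, the set of such $\alpha$ has measure $o(1)$ as $X \to \infty$. Thus $K\eta \leq \sum_i\sigma(B_{N_i}) \leq K_0+o(1)$, which is false for large $X$.
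\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(1)]
For $N \neq N'$ we have $\gcd(M(N),M(N')) \leq b\abs{N-N'}$. By Proposition \ref{prop:gcd}, for every $G$ we have $N_{i+K}-N_i>G/b$ once $i$ is large.
\end{proof}

\section{Counterexamples}\label{sec:ex}

We first construct exceptional numbers. Say that a set $A$ of positive measure in a weakly mixing system \emph{avoids} $\cF \subset \NN$ if $A\cap T^{-D_N(n)}A=\emptyset$ for all $N \in \cF$ and $n \in [N]$. In that case the visit times of a typical point to $A$ form a weakly mixing set $\cA$ of density $\mu(A)$, with $\cF \subset \cE(\cA,p)$. If $A_1$ avoids $\cF_1$ and $A_2$ avoids $\cF_2$, then $A_1\times A_2$ avoids $\cF_1\cup\cF_2$ in the product system.

\begin{proposition}\label{prop:Gauss}
Let $p$ be symmetric, $\xi \in \ZZ_2$ and $q=2^k$. Let $S \subset \ZZ/q\ZZ$ be such that $S-S$ contains no value of $R(\cdot,\xi)$ modulo $q$, and let $0<\delta<\abs{S}/q$. There is $N_0$ with the following property. If integers $N_j$, $X_j$ satisfy
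\[
N_j \equiv \xi \pmod q, \qquad N_0 \leq N_j \leq X_j, \qquad N_{j+1} \geq X_j^{d+6} \qquad (j \geq 1),
\]
then some set of measure $\delta$ avoids
\[
\cF=\bigcup_{j \geq 1}\{N \in [X_j] : N \equiv N_j \bmod qM(N_j)\}.
\]
\end{proposition}

\begin{proof}
Put $M_j=M(N_j) \asymp N_j$. Call the closed arcs of radius $X_j^{-d-5}$ centred at the points $(u+1/q)/M_j \in \TT$, $u \in \ZZ$, the arcs of level $j$. If $N_0$ is large, the arcs of one level are disjoint, and each contains at least two arcs of the next level. Hence the set of points lying in an arc of every level contains a Cantor set. Let $\sigma$ be an atomless probability measure on this Cantor set, and let $Z$ be given by Fact \ref{fact:Gauss}.

Let $N$ belong to the $j$th set in the union, let $n \in [N]$, and put $h=D_N(n)$ and $v=R(n,N)$. Then $M(N)/M_j$ is an integer congruent to $1$ modulo $q$. So $h(u+1/q)/M_j \equiv v/q \pmod 1$ for all $u \in \ZZ$. As $h \ll X_j^d$, we get $\fpa{h\alpha-v/q} \ll X_j^{-5}$ on the support of $\sigma$, and therefore
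\begin{equation}\label{eq:rigid}
\norm{T^hZ-e(v/q)Z}_2 \ll X_j^{-5}.
\end{equation}

Divide $\mathbb{C}\setminus\{0\}$ into $q$ equal sectors, labelled in cyclic order by $\ZZ/q\ZZ$. Let $B$ be the event that $Z$ lies in a sector with label in $S$, so that $\mu(B)=\abs{S}/q$. Since $(S+v)\cap S=\emptyset$, on $B\cap T^{-h}B$ the numbers $T^hZ$ and $e(v/q)Z$ lie in different sectors. So either they are at least $X_j^{-3}$ apart, or $Z$ is within $X_j^{-3}$ of a boundary ray. The first event has measure $O(X_j^{-4})$ by \eqref{eq:rigid}, and the second has measure $O(qX_j^{-3})$.

For each $j$ there are at most $X_j^2$ pairs $(n,N)$. Removing from $B$ all the sets $T^{-h}B$ therefore costs measure $O(q\sum_jX_j^{-1})=O(q/N_0)$. For large $N_0$, what remains has measure greater than $\delta$ and avoids $\cF$. As $\mu$ has no atoms, we can pass to a subset of measure $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}(2)]
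Choose $S$ as in the definition of $\rho_p(\xi)$ with $\abs{S}/2^k>\delta$. Apply Proposition \ref{prop:Gauss} to a sufficiently sparse subsequence $(N_j)$ of $(N_t)$, with $X_j=N_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(2)]
As $p$ is obstructed, there are $\xi$, $q$, $S$ and $\delta$ as in Proposition \ref{prop:Gauss}. All $N_j$ below are congruent to $\xi$ modulo $q$. Choose $N_1,N_2 \geq N_0$ and put $X_0=0$. For $j=1,2,\dots$, first choose $X_j>\max(X_{j-1},N_j)$ so large that
\[
\Big\lfloor\frac{X}{qM(N_{j+1})}\Big\rfloor \geq \psi(X) \quad \text{for all } X \geq X_j,
\]
and then choose $N_{j+2} \geq X_j^{d+6}$. Apply the proposition separately to the odd and the even indices, and take the product of the two systems. For $X_j \leq X \leq X_{j+1}$, the resulting exceptional set contains every $N \leq X$ in one residue class modulo $qM(N_{j+1})$. There are at least $\psi(X)$ such $N$.
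\end{proof}

It remains to show that $\theta$ is optimal. In even degree, we colour the integers by residues modulo $M$ so that $m+p(n)$ and $m+p(N-n)$ usually have the same colour when $m$ is small. We then use complementary sets of colours below and above $p(N/2)$.

\begin{proof}[Proof of Theorem \ref{thm:shift}(2)]
By the symmetry between $n_1$ and $n_2$, it suffices to exclude, for infinitely many even $N$, all solutions of
\begin{equation}\label{eq:pair}
m+p(n),\ m+p(N-n) \in \cA, \qquad N/2 \leq n<N, \quad 1 \leq m \leq \psi(N).
\end{equation}
If $\lambda<0$, then $m+p(n)<0$ for large $N$. If $\lambda>0$ and $d=1$, then $\psi(N)<1$ for large $N$. So assume $\lambda>0$ and $d \geq 2$, and fix a normal set $\cW$.

If $d$ is odd, remove from $\cW$ all intervals $(p(n),\,p(n)+\max_{N \leq 2n}\psi(N)]$. Their lengths are $o(n^{d-1})$, so their union has density $0$. The remaining set is normal and has no solutions of \eqref{eq:pair}.

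Now let $d$ be even. Fix $0<\eta<1/10$. We modify $\cW$ so as to exclude \eqref{eq:pair} for one large even $N$. Asymptotic notation refers to $N \to \infty$, and may depend on $\eta$ unless stated otherwise. Choose integers $L \to \infty$ with
\[
\psi(N)=o(LN^{d-1}), \qquad L^{s+1}=o(N).
\]
For each multiple $u$ of $L$ with $[u,u+L] \subset [(1/2+\eta)N,(1-\eta)N]$, let
\[
U_u=(p(u),\,p(u+L)], \qquad V_u=(p(N-u-L),\,p(N-u)].
\]
Since $p' \asymp N^{d-1}$ on $[\eta N,N]$, these intervals are disjoint and have length $\asymp LN^{d-1}$. The $V_u$ lie below $p(N/2)$, and the $U_u$ lie above it.

\emph{Step 1: the colouring.} Fix $u$, and let $c_j=c_j(u,N)$ be as in Lemma \ref{lem:Taylor}, so that $\abs{c_j} \asymp N^{d-j}$. For $z \in \ZZ$ put $r_0(z)=z$. For $1 \leq j \leq s$, let $r_j(z) \in [0,\abs{c_j})$ be the remainder of $r_{j-1}(z)$ modulo $\abs{c_j}$. Then $r_j(z+1)$ equals $r_j(z)+1$ or $0$. Consecutive zeros of $r_j$ are $\abs{c_j}$ apart, unless the second is a zero of $r_{j-1}$. By induction, the zeros of $r_j$ form a proportion $O(N^{j-d})$ of any interval of length at least $N^{d-1}$.

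Put $\Delta_j=\sum_{i>j}\abs{c_i}L^i \ll N^{d-j-1}L^{j+1}$. Call $z$ \emph{safe} if $\Delta_j \leq r_j(z)<\abs{c_j}-\Delta_j$ for $1 \leq j \leq s$; when $s=0$, every $z$ is safe. An unsafe $z$ lies within $\Delta_j$ of a zero of $r_j$ for some $j$. So the unsafe integers form a proportion $O(L^{s+1}/N)=o(1)$ of the interval $U_u-c_0$.

Let $z$ be safe, let $0 \leq h \leq L$, and put $z'=z-\sum_{i \geq 1}c_ih^i$. Induction on $j$ gives $r_j(z')=r_j(z)-\sum_{i>j}c_ih^i$ for $j \leq s$, because the right side lies in the correct residue class and, by safety, in $[0,\abs{c_j})$. By Lemma \ref{lem:Taylor}(2),
\begin{equation}\label{eq:colour}
r_s(z') \equiv r_s(z) \pmod M.
\end{equation}

\emph{Step 2: the modification.} Let $w \colon \ZZ \to \{0,1\}$ be the $M$-periodic function which agrees with $1_\cW$ on $[M]$. Starting from $\cA=\cW$, set, for each $u$,
\[
1_\cA(y)=w(r_s(y)) \quad (y \in V_u), \qquad 1_\cA(x)=1-w(r_s(x-c_0)) \quad (x \in U_u).
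\]
Next, delete every $x \in U_u$ such that $x-c_0$ is unsafe or $x \leq p(u)+C\psi(N)$, where $C$ is large in terms of $p$ and $\eta$. Finally, delete all points of $(p(N/2),\,p(N)+\psi(N)]$ which lie in no $U_u$.

Suppose that \eqref{eq:pair} holds, and put $x=m+p(n)$ and $y=m+p(N-n)$. Then $x$ is an undeleted point of some $U_u$. Hence $p(u)+(C-1)\psi(N)<p(n)<p(u+L)$, and so $n=u+h$ with $0<h<L$. Moreover $p(N-u)-p(N-n) \gg p(n)-p(u)$. For large $C$ the left side thus exceeds $\psi(N)$, and $y \in V_u$. With $z=x-c_0$ we have $y=x-D_N(u+h)=z'$. By \eqref{eq:colour}, $1_\cA(y)=w(r_s(z))=1-1_\cA(x)=0$, a contradiction.

\emph{Step 3: normality.} Before the deletions, $1_\cA$ on each $U_u$ or $V_u$ is a concatenation of pieces of $w$ or of $1-w$. If $s=0$ there is one piece, of length $\asymp LN^{d-1}$. If $s \geq 1$ the pieces have average length $\gg N^{d-s} \geq N^3$. In both cases the period $M$ is negligible in comparison. As $\cW$ is normal, each fixed word of length $k$ has frequency $2^{-k}+o(1)$ in each of these intervals. The deletions inside $U_u$ affect only a proportion $o(1)$ of it.

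The unions $\bigcup_uU_u$ and $\bigcup_uV_u$ are intervals of integers $\asymp N^d$, and each $U_u$ or $V_u$ has length $o(N^d)$. The last deletion removes two intervals of length $O(\eta N^d)$ whose points are $\gg N^d$, with constants independent of $\eta$. Consequently, if $N$ is large enough, then for every $X$ and every word of length at most $1/\eta$, the modification changes the number of occurrences in $[X]$ by $O(\eta X)$, with a constant depending only on $p$.

Carry out the modification for $\eta=2^{-4},2^{-5},\dots$, with values of $N$ growing so fast that the modified ranges are far apart. The bounds $O(\eta X)$ are summable, and each stage changes finitely many points. So the number of occurrences of a fixed word in $[X]$ changes by $o(X)$ in total, and the resulting set is normal.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The large exceptional sets of Theorem \ref{thm:size}(2) rely on common factors. When these are absent, Propositions \ref{prop:gcd} and \ref{prop:Gauss} can match exactly, as in the following case.

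\begin{proposition}
Let $d \geq 4$ be even, and let $\cF$ be a set of primes. There is a weakly mixing set $\cA$ such that $\cF\setminus\cE(\cA,x^d)$ is finite if and only if $\sup_X\abs{\cF\cap[X,X^2]}<\infty$.
\end{proposition}

\begin{proof}
Here $M(N)=N$, so necessity is Proposition \ref{prop:gcd} with $G=1$. For sufficiency we may assume that $\cF$ is infinite. Since $R(n,N)$ is odd for odd $N$, Proposition \ref{prop:Gauss} applies with $q=2$, $\xi=1$, $S=\{0\}$ and $\delta=1/4$. The hypothesis lets us split the odd elements of $\cF$ exceeding $N_0$ into finitely many sequences with $N_{j+1} \geq N_j^{d+6}$. Apply the proposition to each of them with $X_j=N_j$, and take the product.
\end{proof}

Finally, unobstructed symmetric polynomials exist in every even degree $d \geq 4$. For $d \geq 6$, take $p(x)=16x^d+x^4-x^2$. If $N$ is odd, $y=4v$ and $x=N-y$, then $(p(x)-p(y))/(8(x^2-y^2))$ is an integer polynomial in $v$ which is congruent to $v+(N^2-1)/8$ modulo $2$. By Hensel's lemma it has a root in $\ZZ_2$.

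\appendix

\section{}

\begin{proof}[Proof of Lemma \ref{lem:avg}]
If $\lambda<0$, then $p(n)=o(Y)$ for $n \leq N$, and the claim is immediate. Let $\lambda>0$. The function $G(x)=\frac1Y\int_0^YF(\lceil x+y\rceil)\,dy$ has Lipschitz constant $O_F(1/Y)$, and $G(p(n))=\EE_{m \leq Y}F(m+p(n))$. For $u \in [n-1,n]$ and $n \leq N$ we have $p(n)-\lambda u^d \ll N^{d-1}=o(Y)$. Hence
\[
\EE_{n \leq N}G(p(n))=\frac1N\int_0^NG(\lambda u^d)\,du+o(1)=\int_0^1G(\lambda N^dv)\,\frac{v^{1/d-1}}{d}\,dv+o(1).
\]
For fixed $\tau \in (0,1]$, the mean of $G(\lambda N^dv)$ over $v \in [0,\tau]$ is the mean of $F(\lceil x+y\rceil)$ over the rectangle $[0,\tau\lambda N^d]\times[0,Y]$. Integrating along the longer side first shows that this tends to $\bar F$. It remains to approximate the probability density $v^{1/d-1}/d$ by step functions in $L^1[0,1]$.
\end{proof}

\end{document}
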